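\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=3.5cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\def\eps{\epsilon}

\begin{document}

\title{Connecting orbits for critical values of the energy\\ without symmetry or nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be a bounded component of the set where a potential $U$ is positive. We prove that $\ddot u=U_x(u)$ has a zero energy orbit in $\Omega$ with both ends on $\partial\Omega$ if $U$ is real analytic, or if $U$ is of class $C^2$ and $\Omega$ is planar. The boundary may be connected, its critical points may be degenerate and not isolated, and no symmetry is assumed. In any dimension, analyticity is needed only near the degenerate critical points with positive semidefinite Hessian. If the Hessian has a negative eigenvalue at every critical point on $\partial\Omega$, we obtain a periodic orbit. Unbounded domains are also treated. The main tool is a virial inequality near the zero set of an arbitrary subanalytic potential.
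\end{abstract}

\section{Introduction}
Fix a potential $U\in C^2(\R^n)$ and a connected component $\Omega$ of $\{U>0\}$ with compact, nonempty boundary. When $\Omega$ is unbounded we always require the growth condition of \cite{MS}: for some $r_0>0$ and some function $\sigma\geq0$,
\begin{equation}\label{growth}
\sqrt{U(x)}\geq\sigma(|x|)\quad\text{for }x\in\Omega,\ |x|\geq r_0,\qquad \int_{r_0}^{+\infty}\sigma(r)\,dr=+\infty .
\end{equation}
The energy of a solution of
\begin{equation}\label{Newton}
\ddot u=U_x(u)
\end{equation}
is the constant $\frac12|\dot u|^2-U(u)$. A \emph{connecting orbit} is a solution $u:(T_-,T_+)\to\Omega$ of zero energy, with $-\infty\leq T_-<T_+\leq+\infty$, such that
\[
\lim_{t\to T_\pm}d(u(t),\partial\Omega)=0 .
\]
Let $P$ be the set of critical points of $U$ on $\partial\Omega$, and let
\[
P^*=\{p\in P: U_{xx}(p)\text{ is positive semidefinite}\}.
\]
These compact sets may be infinite. We distinguish two behaviors at the end $T_+$, and likewise at $T_-$:
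\begin{description}
\item[(a)] $T_+$ is finite, $\dot u(t)\to0$, and $u(t)$ converges to a point of $\partial\Omega\setminus P$;
\item[(b)] $T_+$ is infinite, $\dot u(t)\to0$, and $d(u(t),P^*)\to0$.
\end{description}

We say that $U$ is \emph{tame} at $p$ if there is a $C^2$ diffeomorphism $\psi$ from a neighborhood of $p$ onto an open subset of $\R^n$ such that the graph of $U\circ\psi^{-1}$ over a closed ball centered at $\psi(p)$ is subanalytic. Our hypotheses are the following.
\begin{description}
\item[H$_0$] Either $\Omega$ is bounded, or $\R^n\setminus\Omega$ has nonzero reduced \v Cech cohomology over some field.
\item[H$_t$] $U$ is tame at each $p\in P^*$ at which $U_{xx}(p)$ is singular.
\end{description}
Analytic potentials are tame everywhere. A $C^\infty$ potential is tame at every critical point of finite multiplicity, because by Tougeron's theorem it is a polynomial in suitable coordinates \cite[Section 6]{AGV}. Note that $\mathbf H_t$ asks nothing at a critical point where the Hessian has a negative eigenvalue.

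\smallbreak
Our results are as follows.

\begin{theorem}\label{main}
Under $\mathbf H_0$ and $\mathbf H_t$ there is a connecting orbit of finite action, each end of which satisfies {\rm(a)} or {\rm(b)}.
\end{theorem}

In the next two theorems there is no hypothesis on the critical points.

\begin{theorem}\label{split}
Let $\partial\Omega$ be the union of two disjoint nonempty compact sets $\Gamma_-$ and $\Gamma_+$. Then there is a connecting orbit of finite action with $d(u(t),\Gamma_\pm)\to0$ as $t\to T_\pm$, each end of which satisfies {\rm(a)} or {\rm(b)}.
\end{theorem}

\begin{theorem}\label{plane}
If $n=2$ and $\Omega$ is bounded, there is a connecting orbit of finite action. Each of its ends satisfies {\rm(a)}, or satisfies {\rm(b)} with $P$ in place of $P^*$.
\end{theorem}

Fusco, Gronchi and Novaga \cite{FGN} proved the existence of connecting orbits when $P$ is finite, the critical points on components of $\partial\Omega$ of positive diameter are hyperbolic, and either $\partial\Omega$ has $N\geq2$ components or $\Omega$ is bounded, contains $0$, and $U$ is even. Their main theorem is contained in the first of the following consequences.

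\begin{corollary}\label{cFGN}
Let $n\geq2$ and let $\partial\Omega$ have $N$ components, $2\leq N<\infty$. Suppose that $U_{xx}$ has a negative eigenvalue at each critical point lying on a component of positive diameter. Then every component is joined to another one by a connecting orbit, an end of which is reached in finite time if and only if the corresponding component has positive diameter.
\end{corollary}
\begin{proof}
Apply Theorem \ref{split} to the given component and the union of the others. Each end approaches a single component. A component of positive diameter misses $P^*$, which excludes (b). A component reduced to a point is a local minimum of $U$, which excludes (a).
\end{proof}

The existence part of Theorem \ref{split} is essentially known. Besides \cite{FGN}, see Antonopoulos and Smyrnelis \cite{AS}, Alessio, Montecchiari and Zuniga \cite{AMZ}, and the recent quasilinear version by Isneri and Montecchiari \cite{IM}. What we add is that an infinite end must approach $P^*$, and not merely $P$. These works minimize the action between two separated sets, and this is not possible when $\partial\Omega$ is connected. That case is the main concern of the present paper.

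\begin{corollary}\label{cper}
Assume $\mathbf H_0$, and suppose that $U_{xx}$ has a negative eigenvalue at every point of $P$. Then \eqref{Newton} has a nonconstant periodic solution of zero energy in $\overline\Omega$, which oscillates between two points of $\partial\Omega\setminus P$.
\end{corollary}
\begin{proof}
Here $P^*=\emptyset$, so $\mathbf H_t$ holds and both ends of the orbit in Theorem \ref{main} satisfy (a). Extend the orbit by reflecting time at $T_-$ and $T_+$.
\end{proof}

For bounded $\Omega$ and $P=\emptyset$ this is the classical theorem on brake orbits, due to Seifert \cite{Se} when $\overline\Omega$ is a ball and to Bolotin \cite{Bo} in general; see also \cite{Be,GZ}. With hyperbolic critical points on a connected boundary it was proved in \cite{FGN} for even potentials. Periodic orbits on strictly convex critical levels in $\R^4$ are studied in \cite{dPS}.

\begin{corollary}\label{can}
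If $U$ is real analytic, every bounded component of $\{U>0\}$ contains a connecting orbit.
\end{corollary}

We show in Section \ref{s:ex} that $\mathbf H_0$ cannot be omitted, and that the condition on the Hessian in Corollary \ref{cFGN} is optimal. We do not know whether $\mathbf H_t$ can be omitted altogether. For bounded $\Omega$, the only case left open is that in which $n\geq3$, $\partial\Omega$ is connected, and $U$ fails to be tame at some degenerate point of $P^*$.

To prove Theorem \ref{main} we construct brake orbits of small negative energy with bounded action and bounded Morse index. The use of index bounds to control a limit of this kind is familiar, for instance from \cite{BG}. The difficulty is that these orbits might collapse onto $\partial\Omega$. The index bound allows this only at $P^*$, and there we exclude it by a virial inequality, Proposition \ref{virial}. Such inequalities belong to the Chetaev method in stability theory. The plan of obtaining one for every analytic potential from the resolution of singularities is due to Palamodov \cite{Pa95}; see also \cite{Pa20}. We give an independent proof, based on the Lipschitz stratifications of Mostowski \cite{Mo} and Parusi\'nski \cite{P88,P94}. Yuan \cite{Y} has recently constructed, by a different method, a zero energy orbit asymptotic to any critical point of an analytic $U$ which is not a local maximum. His theorem concerns only one end of the orbit.

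\section{Proof of Theorems \ref{main}, \ref{split} and \ref{plane}}

We use the action and Jacobi functionals
\[
\mathcal A(u)=\int\Bigl(\frac12|\dot u|^2+U(u)\Bigr)dt,\qquad \mathcal J(u)=\int\sqrt{2U(u)}\,|\dot u|\,dt .
\]
For curves in $\Omega$ one has $\mathcal J\leq\mathcal A$, and at zero energy both equal $\int|\dot u|^2dt$. Geodesics of the Jacobi metric $2U|dx|^2$ on $\Omega$, parametrized so as to have zero energy, solve \eqref{Newton}. The \emph{index} of a solution $u$ is the supremum of the dimensions of the spaces of compactly supported $W^{1,2}$ maps $\xi$ on which
\begin{equation}\label{second}
\int\bigl(|\dot\xi|^2+U_{xx}(u)\xi\cdot\xi\bigr)dt
\end{equation}
is negative definite. It does not increase under restriction to a subinterval, and a bound on it is preserved by locally uniform limits.

\subsection{Limits of solutions with bounded index}

\begin{lemma}\label{collapse}
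Let $u_j:[a_j,b_j]\to\Omega$ be uniformly bounded solutions of nonpositive energy, with $b_j-a_j\to\infty$ and $\max U(u_j)\to0$. Then every limit point $p$ of a sequence $u_j(t_j)$ belongs to $P$. If the indices of the $u_j$ are bounded, then $p\in P^*$.
\end{lemma}
\begin{proof}
We may assume $u_j(t_j)\to p$, and clearly $p\in\partial\Omega$. Given $L>0$, take intervals $I_j\subset[a_j,b_j]$ of length $L$ containing $t_j$. Since $|\dot u_j|^2\leq2U(u_j)\to0$ uniformly, $u_j\to p$ uniformly on $I_j$, and
\[
L\,U_x(p)=\lim_{j\to\infty}\int_{I_j}\ddot u_j\,dt=0 .
\]
Suppose that the indices are at most $m$ and that $U_{xx}(p)e\cdot e=-\lambda^2$ with $\lambda>0$, $|e|=1$. Choose $L>(m+1)\pi/\lambda$ and identify $I_j$ with $[0,L]$. For large $j$ the form \eqref{second} is negative definite on the span of the maps $\sin(k\pi t/L)e$, $1\leq k\leq m+1$. This is a contradiction.
\end{proof}

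\begin{lemma}\label{limit}
Let $u_j:[a_j,b_j]\to\Omega$, $a_j\leq0\leq b_j$, be uniformly bounded solutions whose energies tend to $0$. Suppose that
\[
\sup_j\int_{a_j}^{b_j}|\dot u_j|^2dt<\infty,\qquad \inf_jU(u_j(0))>0,\qquad U(u_j(a_j))\to0,\qquad U(u_j(b_j))\to0 .
\]
Then a subsequence converges to a connecting orbit $u$ of finite action, locally uniformly on $(T_-,T_+)$. Each end of $u$ satisfies {\rm(a)}, or {\rm(b)} with $P$ in place of $P^*$. If the indices of the $u_j$ are bounded, each end satisfies {\rm(a)} or {\rm(b)}.
\end{lemma}
\begin{proof}
Along a subsequence $(u_j(0),\dot u_j(0))$ converges. Let $u$ be the solution with the limit as initial datum. It has zero energy and $u(0)\in\Omega$. Let $(T_-,T_+)$ be the largest interval around $0$ on which $u$ exists and stays in $\Omega$. On a compact interval $I\subset(T_-,T_+)$ containing $0$, the maximal solutions extending the $u_j$ converge to $u$ in $C^1$, so $U$ is bounded away from $0$ along them. Hence $I\subset[a_j,b_j]$ for large $j$. It follows that $u$ is bounded, has finite action, and inherits any bound on the index.

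If $T_+<+\infty$, the solution continues past $T_+$. Thus $u(T_+)\in\partial\Omega$ and $\dot u(T_+)=0$. Since $u$ is not constant, uniqueness for \eqref{Newton} gives $u(T_+)\notin P$. If $T_+=+\infty$, the function $U(u(t))$ is Lipschitz and integrable, so it tends to $0$, and so does $\dot u$. We conclude by applying Lemma \ref{collapse} to the restrictions of $u$ to $[j,2j]$. The end $T_-$ is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $3\delta=d(\Gamma_-,\Gamma_+)$. For $0<\eps<\delta$ minimize $\mathcal J$ among the curves in $\Omega$ that go from $\{d(\cdot,\Gamma_-)\leq\eps\}$ to $\{d(\cdot,\Gamma_+)\leq\eps\}$. There is a polygonal path from $\Gamma_-$ to $\Gamma_+$ whose interior lies in $\Omega$, so the infimum is bounded independently of $\eps$. By \eqref{growth} we may restrict to curves in a fixed ball, and by passing to subarcs we may restrict to curves in $\{d(\cdot,\partial\Omega)\geq\eps\}$. Therefore a minimizer $u_\eps$ exists. Parametrized with zero energy it solves \eqref{Newton}, and its index is $0$ because $\mathcal J\leq\mathcal A$.

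Let $t=0$ be the last time at which $d(u_\eps,\Gamma_-)=\delta$. Lemma \ref{limit} gives, as $\eps\to0$, a connecting orbit $u$ whose ends satisfy (a) or (b). Each end approaches one of the sets $\Gamma_\pm$. Since $d(u(t),\Gamma_-)\geq\delta$ for $t\geq0$, the end $T_+$ approaches $\Gamma_+$.

For $t\geq0$ the curve $u_\eps$ crosses $\{x\in\Omega:\delta\leq d(x,\Gamma_-)\leq2\delta\}$, which contributes at least a fixed $c>0$ to $\mathcal J$. If the end $T_-$ approached $\Gamma_+$, we could fix $t_0<0$ such that, for the small $\eps$ in our subsequence, the shortest segment from $u_\eps(t_0)$ to $\partial\Omega$ ends on $\Gamma_+$ and has $\mathcal J<c$. Replacing $u_\eps$ after $t_0$ by part of this segment would contradict minimality.
\end{proof}

\subsection{Brake orbits of small negative energy}

We use the following theorem of Lazer and Solimini \cite{LS}; see also \cite[Chapter 10]{Gh}. Let $\Phi$ be a $C^2$ functional on a Hilbert space $\mathcal H$ with Fredholm Hessian at its critical points. Let $Q_0\subset Q\subset\R^k$ be compact, let $f_0:Q\to\mathcal H$ be continuous, and set
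\[
c=\inf\bigl\{\max\nolimits_Q\Phi\circ f:\ f\in C(Q;\mathcal H),\ f=f_0\text{ on }Q_0\bigr\}.
\]
If $c>\max_{Q_0}\Phi\circ f_0$ and the Palais--Smale condition holds at the levels near $c$, then $\Phi$ has a critical point at level $c$ with Morse index at most $k$.

For $0<\eps<1$ fix a smooth nondecreasing function $\chi_\eps$ with $\chi_\eps(s)=-\eps/4$ for $s\leq\eps/2$ and $\chi_\eps(s)=s-\eps$ for $s\geq\eps$. Define $V_\eps\in C^2(\R^n)$ by
\begin{equation}\label{Veps}
V_\eps=\chi_\eps(U)\ \text{ in }\Omega,\qquad V_\eps=-\eps/4\ \text{ in }\R^n\setminus\Omega .
\end{equation}

\begin{proposition}\label{brake}
Assume $\mathbf H_0$ and $n\geq2$. There are $\alpha,a,R>0$ such that, for every small $\eps>0$, \eqref{Newton} has a solution $u:[0,T]\to\Omega\cap B_R$ of index at most $n+2$ and energy $-h$ satisfying
\[
0<h\leq\eps+\sqrt{2a\eps},\qquad \dot u(0)=\dot u(T)=0,\qquad\int_0^T|\dot u|^2dt\leq a,\qquad 2T\max U(u)\geq\alpha .
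\]
\end{proposition}
\begin{proof}
1. \emph{Preliminary choices.} Let $B=B_{R_0}$ be an open ball centered at $0$ that contains $\partial\Omega$, and put $a=2R_0^2+\max_{\overline B}|U|$. If $\Omega$ is bounded, take $R=R_0$. Otherwise $\Omega\supset\R^n\setminus B$. We then assume $R_0\geq r_0$, choose $R$ with $\int_{R_0}^R\sigma\,dr>a$, and modify $U$ outside $B_R$ so that it stays positive there and equals $1$ outside $B_{R+1}$. We write $V=V_\eps$.

We claim that there is a compact set $D\subset\Omega\cap B$ such that, for each $\eps$, some reduced singular cycle $z_\eps$ supported in $B\cap\{V\leq0\}\setminus D$ does not bound in $\R^n\setminus D$. If $\Omega$ is bounded, take for $D$ a point and for $z_\eps$ a sphere in $B$ surrounding $\overline\Omega$. If $\Omega$ is unbounded, the \v Cech cohomology of the compact set $\R^n\setminus\Omega$ is the direct limit of the singular cohomology of its neighborhoods. So there are an open neighborhood $O$ with $\overline O\subset B$ and a reduced cohomology class on $O$ that is nonzero on every smaller neighborhood. In particular this class is nonzero on a cycle $z_\eps$ in $O\cap\{V<0\}$. We take $D=\partial O$; the cycle does not bound in $\R^n\setminus D$ because $O$ is open and closed in that set.

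\smallskip\noindent
2. \emph{The functional.} On $\mathcal H=W^{1,2}((0,1);\R^n)\times\R$ define
\[
\Phi(\gamma,s)=\frac{\mathcal K}{T}+T\mathcal V-\frac{\eps T^2}{2},\qquad T=e^s,\quad \mathcal K=\frac12\int_0^1|\gamma'|^2,\quad\mathcal V=\int_0^1V(\gamma).
\]
The first two terms are the action, for the potential $V$, of $u(t)=\gamma(t/T)$ on $[0,T]$. The functional is $C^2$ and its Hessian is a compact perturbation of an invertible operator.

For small $\eps$ the Palais--Smale condition holds at every level $c\in(0,a+1)$. Indeed, combining $\Phi\to c$ with $\partial_s\Phi=-\mathcal K/T+T\mathcal V-\eps T^2\to0$, we get
\[
2T\mathcal V-\tfrac32\eps T^2\to c,\qquad 2\mathcal K/T+\tfrac12\eps T^2\to c .
\]
Since $V$ is bounded, $s$ and $\mathcal K$ are bounded, and eventually $\mathcal V>0$. Suppose $|\gamma(0)|\to\infty$. Then $\Omega$ is unbounded and eventually $V=1-\eps$ near the curve $\gamma$. Testing $\Phi'$ with $\gamma-\gamma(0)$ gives $\mathcal K\to0$. Hence $\eps T\to1-\eps$ and $c=(1-\eps)^2/(2\eps)$, which is impossible for small $\eps$. So the sequence is bounded, and it has a convergent subsequence by the compactness of $W^{1,2}\subset C^0$.

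\smallskip\noindent
3. \emph{The linking.} Choose $r,m>0$ such that the closed $r$-neighborhood of $D$ lies in $\Omega\cap B$ and $U\geq2m$ on it, and let $\eps<m$. On the set $\Sigma=\{\gamma(0)\in D,\ T=\tau\}$, according to whether or not $\gamma$ stays in this neighborhood,
\[
\Phi\geq m\tau-\frac{\tau^2}2\qquad\text{or}\qquad\Phi\geq\frac{r^2}{2\tau}-\tau-\frac{\tau^2}2 .
\]
Fix $\tau$ so small that $\Phi\geq\alpha:=m\tau/2$ on $\Sigma$. Fix $T_0\in(0,\tau)$ with $aT_0<\alpha$, and put $T_1=\sqrt{2a/\eps}$, which exceeds $\tau$ for small $\eps$.

Let $Z$ be the support of $z_\eps$ and fix $x_0\in\partial\Omega$. For $z\in Z$ let $g_z(t)$ equal $z$ for $t\leq0$, $(1-t)z+tx_0$ for $0\leq t\leq1$, and $x_0$ for $t\geq1$. With $\Lambda=[-T_1,1]\times[T_0,T_1]$ set
\[
Q=Z\times\Lambda\subset\R^{n+2},\qquad Q_0=Z\times\partial\Lambda,\qquad f_0(z,t,T)=\bigl(g_z(t+T\,\cdot),\log T\bigr).
\]
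The Lagrangian of $g_z$ is at most $a$ on $[0,1]$ and is nonpositive elsewhere. Thus
\[
\Phi(f_0(z,t,T))\leq a\,\bigl|[t,t+T]\cap[0,1]\bigr|-\eps T^2/2 .
\]
Hence $\Phi\circ f_0\leq a$ on $Q$ and $\Phi\circ f_0<\alpha$ on $Q_0$.

Every continuous $f$ equal to $f_0$ on $Q_0$ meets $\Sigma$. Otherwise, composing with $(\gamma,s)\mapsto(\gamma(0),T)$, we would extend the map $(g_z(t),T)$ from $Q_0$ to a map of $Q$ into $Y=\R^{n+1}\setminus(D\times\{\tau\})$. The image $\zeta$ of the cycle $z_\eps\times\partial\Lambda$ would then bound in $Y$. Now $Y$ is the union of the open sets $\R^{n+1}\setminus(D\times(-\infty,\tau])$ and $\R^{n+1}\setminus(D\times[\tau,+\infty))$, whose intersection is $(\R^n\setminus D)\times\R$. Cutting $\partial\Lambda$ at $T=\tau$, we see that the Mayer--Vietoris boundary of $[\zeta]$ is, up to sign, the difference between $[z_\eps]$ and its image under the constant map $x_0$. This difference is $[z_\eps]\neq0$, a contradiction.

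\smallskip\noindent
4. \emph{The orbit.} We obtain a critical point at a level $c\in[\alpha,a]$ with Morse index at most $n+2$. The corresponding $u$ satisfies $\ddot u=V_x(u)$ and $\dot u(0)=\dot u(T)=0$. The equation $\partial_s\Phi=0$ and the conservation of energy give
\[
V(u)-\tfrac12|\dot u|^2=\eps T,\qquad c=\int_0^T|\dot u|^2dt+\frac{\eps T^2}{2}\leq2T\max V(u).
\]
So $u$ lies in $\{V>0\}\subset\Omega$, where $V=U-\eps$. It solves \eqref{Newton} with energy $-h=-\eps-\eps T$, and $\eps T^2\leq2a$. This gives the stated estimates.

It remains to check that $u$ stays in $B_R$ when $\Omega$ is unbounded. For small $\eps$ we have $U\geq2h$ outside $B$. Therefore $u(0)\in B$, and $|\dot u|^2\geq U(u)$ whenever $u\notin B$. If $u$ reached $\partial B_R$, then \eqref{growth} would give $\int|\dot u|^2dt\geq\int_{R_0}^R\sigma\,dr>a$.
\end{proof}

The following inequality is proved in Section \ref{s:virial}.

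\begin{proposition}\label{virial}
Let $Z\subset\{U=0\}$ be a compact set at each point of which $U$ is tame. There are a neighborhood $O$ of $Z$ and a bounded $C^1$ vector field $W$ on $O\cap\{U>0\}$ such that
\begin{equation}\label{vir}
\frac{d}{dt}\bigl(W(u)\cdot\dot u\bigr)\geq U(u)
\end{equation}
for every solution of \eqref{Newton} in $O\cap\{U>0\}$ with nonpositive energy.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{split} we may assume that $\partial\Omega$ is connected. Then $\mathbf H_0$ implies that $n\geq2$ and that $\partial\Omega$ is not a point. A critical point with positive definite Hessian would be isolated in $\partial\Omega$. Hence, by $\mathbf H_t$, $U$ is tame at every point of $P^*$.

Let $u_j:[0,T_j]\to\Omega$ be given by Proposition \ref{brake} for a sequence $\eps_j\to0$. Suppose that $\max U(u_j)\to0$ along a subsequence. Then $T_j\to\infty$. By Lemma \ref{collapse}, $P^*$ is not empty and, for large $j$, the whole curve $u_j$ lies in the neighborhood $O$ of $P^*$ given by Proposition \ref{virial}. Since $\dot u_j$ vanishes at both ends, integrating \eqref{vir} gives
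\[
0\geq\int_0^{T_j}U(u_j)\,dt>0 ,
\]
which is absurd. Thus $\inf_j\max U(u_j)>0$, and Lemma \ref{limit} applies after a translation of time.
\end{proof}

\subsection{The virial inequality}\label{s:virial}

The idea is to construct a vector field, tangent to a given subanalytic set, that expands normal distances of size $t$ at the rate $\log(1/t)$ and contracts no distance at a comparable rate. We then apply this to the union of the graph of $U$ and the zero hyperplane.

Let $S\subset\R^\nu$ be a compact subanalytic set with an isolated point. By \cite[Theorem 1.4]{P94} it has a Lipschitz stratification. This is a filtration
\[
S=S_\nu\supset S_{\nu-1}\supset\dots\supset S_0\neq\emptyset,\qquad S_{-1}=\emptyset,
\]
by compact subanalytic sets, in which each stratum $S_j\setminus S_{j-1}$ is empty or a $j$-dimensional analytic submanifold, and which has the following extension property \cite[Proposition 1.5]{P88}, \cite[Section 1]{P94}. Call a vector field \emph{stratified} if it is tangent to the strata; such a field vanishes on $S_0$. There is a constant $C$ such that, whenever $j\geq1$ and $S_{j-1}\subset S'\subset S_j$, every stratified $L$-Lipschitz field on $S'$ extends to a stratified $CL$-Lipschitz field on $S_j$, and hence, by iteration and with a larger $C$, on $S$.

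For $q\in S$ let $T_q$ be the tangent space to the stratum through $q$, let $\Pi_q$ be the orthogonal projection onto $T_q$, and let $\Pi_q^\perp=I-\Pi_q$. For $q\in S_j\setminus S_{j-1}$, $j\geq1$, put $\rho(q)=d(q,S_{j-1})$. The extension property with $S'=S_{j-1}\cup\{q\}$ shows that
\begin{equation}\label{bump}
\text{each }\xi\in T_q\text{ is the value at $q$ of a stratified field on $S$ with Lipschitz constant}\leq\frac{C|\xi|}{\rho(q)} .
\end{equation}
Evaluating this field at $x\in S$ gives the first of the inequalities
\begin{equation}\label{angles}
|\Pi_x^\perp\Pi_q|\leq C\frac{|x-q|}{\rho(q)},\qquad |\Pi_q-\Pi_{q'}|\leq C\frac{|q-q'|}{\rho(q)}\quad\text{if }q'\in S_j,\ |q-q'|\leq\frac{\rho(q)}2 .
\end{equation}
The second follows from the first, since $\Pi_q-\Pi_{q'}=\Pi_{q'}^\perp\Pi_q-(\Pi_q^\perp\Pi_{q'})^T$.

Set $\ell(t)=\log(1+1/t)$. For $\eta\in(0,1/6)$ and a constant $K\geq1$, which will depend on $\eta$, set
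\[
\omega(t)=t\bigl(K+\eta\,\ell(t)\bigr).
\]
\emph{In this subsection the constants $C$, and those implied by $\mathrm O(\cdot)$, do not depend on $\eta$ or $K$.} The function $\omega$ is increasing and concave, and $\omega(t)/t$ is decreasing. By McShane's formula, applied to each component, a map with modulus of continuity $C\omega$ on a subset of $\R^\nu$ extends to $\R^\nu$ with modulus $\sqrt\nu\,C\omega$.

We first treat a bounded number of points.

\begin{lemma}\label{finite}
Given $m\leq\nu+2$ points $q_1,\dots,q_m\in S$, there are vectors $v(q_i)\in T_{q_i}$ such that, whenever $q_i\neq q_k$,
\[
\bigl|v(q_i)-v(q_k)-\ell(|q_i-q_k|)(q_i-q_k)\bigr|\leq C|q_i-q_k| ,
\]
with $C$ independent of the points.
\end{lemma}
\begin{proof}
We may assume that the points are distinct and that $\mathbf q=(q_1,\dots,q_m)$ ranges over a fixed product of strata $M\subset\R^{m\nu}$. Let $\mathcal F$ be the finite set of linear functions on $\R^{m\nu}$ given by the coordinates of the differences $q_i-q_k$. A quadrant is a set on which each coordinate has a prescribed sign $+$, $-$ or $0$.

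There are finitely many analytic maps $\varphi:(-1,1)^{m\nu}\to\R^{m\nu}$ with these properties: the sets $\varphi([-\frac12,\frac12]^{m\nu})$ cover $M$; each $\varphi^{-1}(M)$ is a union of quadrants of the cube; and for $h\in\mathcal F$ the function $h\circ\varphi$ is either identically zero or of the form $z^\beta g(z)$, with $g$ analytic and nowhere zero. To get them, apply the rectilinearization theorem \cite[Theorem 0.2]{BM} to $M$, and then transform to normal crossings \cite[Corollary 4.9]{BM} the product of the new coordinates and of the nonzero pullbacks of the functions in $\mathcal F$.

Write $\mathbf q=\varphi(z)$ with $z\in[-\frac12,\frac12]^{m\nu}$. Let $\xi_l=z_l\log(1/|z_l|)$, with $\xi_l=0$ if $z_l=0$. The vector $\xi$ is tangent to the quadrant of $z$, so $\mathbf v=D\varphi(z)\xi$ is tangent to $M$. Let $h\in\mathcal F$. If $h(\mathbf q)=0$, then $h\circ\varphi$ vanishes on that quadrant and $h(\mathbf v)=0$. Otherwise
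\[
h(\mathbf v)=h(\mathbf q)\Bigl(\sum_l\beta_l\log\frac1{|z_l|}+\frac{Dg(z)\xi}{g(z)}\Bigr)=h(\mathbf q)\Bigl(\log\frac1{|h(\mathbf q)|}+\mathrm O(1)\Bigr).
\]
If $h$ is a coordinate of $q_i-q_k$ and $t=|q_i-q_k|$, then $|h(\mathbf q)|\log(t/|h(\mathbf q)|)\leq t$. Hence $h(\mathbf v)=\ell(t)h(\mathbf q)+\mathrm O(t)$, and we take for $v(q_i)$ the components of $\mathbf v$.
\end{proof}

Next we construct a global field with the desired expansion, without requiring tangency.

\begin{lemma}\label{rough}
For each $\eta$ there are $K$, a continuous field $X$ on $\R^\nu$ with $|X|\leq C$, and symmetric matrices $A(x,t)$, for $x\in S$ and $t>0$, such that
\begin{gather}
0\leq A(x,t)\leq(\ell(t)+C)I,\qquad t\,\bigl|\Pi_x^\perp\bigl(A(x,t)-\ell(t)I\bigr)\bigr|\leq C\omega(t),\label{A1}\\
\bigl|X(y)-X(x)-A(x,t)(y-x)\bigr|\leq C\omega(t)\qquad\text{for all }y\in\R^\nu\text{ with }|y-x|\leq t.\label{A2}
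\end{gather}
\end{lemma}
\begin{proof}
1. We call the numbers $r=e^{-1},e^{-2},\dots$ scales. A scale $r$ is \emph{good} for $x\in S$ if
\begin{enumerate}
\item[(i)] $|\Pi_q^\perp(x-q)|\leq3\eta r$ for all $q\in S$ with $|x-q|\leq3r$;
\item[(ii)] none of the numbers $d(x,S_j)$ lies in $(r,r/\eta]$.
\end{enumerate}
We claim that the number of scales that are not good is bounded by a constant $K$ independent of $x$. This is clear for (ii). Condition (i) can fail only if $(\eta r,3r]$ meets the set
\[
\mathcal R_x=\bigl\{|q-x|:\ q\in S,\ |\Pi_q^\perp(q-x)|>\eta|q-x|\bigr\}.
\]
Bounded subanalytic sets are definable in the o-minimal structure $\R_{\rm an}$, and so is the map $q\mapsto\Pi_q$; see \cite{DM}. By definable choice there is a definable map that assigns to $x$ and $s\in\mathcal R_x$ a point $q(s)=x+s\theta(s)$, $|\theta(s)|=1$, as in the definition of $\mathcal R_x$. By the monotonicity theorem with parameters, $\mathcal R_x$ is the union of a number of points and intervals bounded independently of $x$, such that on each interval $q(s)$ is $C^1$ and stays in one stratum, and each coordinate of $\theta(s)$ is monotone. On such an interval $(s_1,s_2)$ the vector $q'=\theta+s\theta'$ lies in $T_q$, so
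\[
\eta<|\Pi_q^\perp\theta|\leq s|\theta'|,\qquad\text{and hence}\qquad\eta\log\frac{s_2}{s_1}\leq\int_{s_1}^{s_2}|\theta'|\,ds\leq2\nu .
\]
Thus each point or interval spoils a bounded number of scales, which proves the claim.

\smallskip\noindent
2. For each scale $r$ take a smooth partition of unity $\{\phi_z\}$ on $\R^\nu$ of bounded overlap, with $\operatorname{supp}\phi_z\subset B_r(z)$ and $|D^i\phi_z|\leq Cr^{-i}$ for $i\leq2$. For each center $z$ with $d(z,S)\leq2r$, let $j$ be the least index with $d(z,S_j)\leq2r$ and let $q_z$ be a point of $S_j$ nearest to $z$. Summing over these centers, define
\[
X_r(x)=\sum_z\phi_z(x)\,\Pi_{q_z}^\perp(x-q_z),\qquad A_r(x)=\sum_z\phi_z(x)\,\Pi_{q_z}^\perp .
\]
Then $|D^iX_r|\leq Cr^{1-i}$ for $i\leq2$, and $0\leq A_r\leq I$.

Let $r$ be good for $x\in S$. Every $z$ with $x\in\operatorname{supp}\phi_z$ occurs in the sums and satisfies $|x-q_z|\leq3r$. By (i),
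\[
|DX_r(x)-A_r(x)|\leq C\eta .
\]
If the index $j$ of such a $z$ is positive, then $d(x,S_{j-1})>r$. By (ii) we get $d(x,S_{j-1})>r/\eta$, and so $\rho(q_z)\geq r/(2\eta)$. Now \eqref{angles} gives $|\Pi_x^\perp\Pi_{q_z}|\leq C\eta$, which is trivially true also when $j=0$. Hence
\[
|\Pi_x^\perp(A_r(x)-I)|\leq C\eta .
\]

\smallskip\noindent
3. Put $X=\sum_rX_r$ and $A(x,t)=\sum_{r>t}A_r(x)$. There are $\ell(t)+\mathrm O(1)$ scales greater than $t$, and at most $K$ of them are not good for $x$. This proves \eqref{A1}. The left hand side of \eqref{A2} is at most
\[
\sum_{r>t}\Bigl(t\,|DX_r(x)-A_r(x)|+C\frac{t^2}{r}\Bigr)+\sum_{r\leq t}Cr\leq C\omega(t).\qedhere
\]
\end{proof}

The decisive step is that the defect of tangency of this field is small.

\begin{lemma}\label{tangent}
There is a continuous field $X$ on $\R^\nu$ that is stratified on $S$ and satisfies \eqref{A2}, with the matrices of Lemma \ref{rough} and a larger $C$.
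\end{lemma}
\begin{proof}
Subtracting from $X$ a field with modulus $C\omega$ preserves \eqref{A2}. Since $S_0$ is finite and $|X|\leq C$, one such subtraction makes $X$ vanish on $S_0$. Suppose inductively that $X$ satisfies \eqref{A2} and is stratified on $S_{j-1}$. Define $b(q)=\Pi_q^\perp X(q)$ for $q\in S_j$, so that $b=0$ on $S_{j-1}$. It suffices to prove that $b$ has modulus $C\omega$ on $S_j$, for we can then extend $b$ to $\R^\nu$ and replace $X$ by $X-b$.

Fix $q\in S_j\setminus S_{j-1}$ and $q'\in S_j$. Put $q_0=q$. If $q_i\in S_k\setminus S_{k-1}$ with $k\geq1$, let $q_{i+1}$ be a point of $S_{k-1}$ nearest to $q_i$. The chain ends at a point $q_m\in S_0$ with $m\leq j$, and
\[
t_i:=|q_i-q_{i+1}|=\rho(q_i),\qquad q_i-q_{i+1}\perp T_{q_{i+1}} .
\]
Apply Lemma \ref{finite} to $q',q_0,\dots,q_m$, and put $E=X-v$ on these points. For any two of them, $x$ and $y$, at distance $t>0$, we have
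\[
E(y)-E(x)=\bigl(A(x,t)-\ell(t)I\bigr)(y-x)+\mathrm O(\omega(t)).
\]
By \eqref{A1} and the symmetry of $A$ it follows that
\begin{equation}\label{E}
\bigl|\Pi_{q'}^\perp\bigl(E(q)-E(q')\bigr)\bigr|\leq C\omega(|q-q'|),\qquad|E(q_i)-E(q_{i+1})|\leq C\omega(t_i).
\end{equation}
Moreover $E(q_i)\in T_{q_i}$ for $i\geq1$, by the inductive hypothesis.

\smallskip\noindent
\emph{Claim.} Let $i\geq1$ and $t>0$, or $i=0$ and $t\geq t_0$. There is a stratified field $w$ on $S$ with
\[
\operatorname{Lip}w\leq C\omega(t)/t,\qquad|E(q_i)-w(q_i)|\leq C\omega(t).
\]

For $i=m$ we have $E(q_m)=0$ and take $w=0$. Assume the claim for $i+1$, and let $w$ be the field it gives for the value $s=\max\{t,t_i\}$. Then $\operatorname{Lip}w\leq C\omega(s)/s\leq C\omega(t)/t$, and by \eqref{E}
\[
|E(q_i)-w(q_i)|\leq C\omega(t_i)+C\omega(s)+t_i\operatorname{Lip}w\leq C\omega(s).
\]
If $t\geq t_i$ we are done. If $t<t_i$, then $i\geq1$ and $s=\rho(q_i)$, and the vector $E(q_i)-w(q_i)$ lies in $T_{q_i}$. By \eqref{bump} it is the value at $q_i$ of a stratified field with Lipschitz constant at most $C\omega(s)/s\leq C\omega(t)/t$. Adding this field to $w$ proves the claim.

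\smallskip
Write $\rho=\rho(q)$, take $w$ from the claim with $i=0$ and $t=\rho$, and put $F=E-w$. Since $v$ and $w$ are tangent to the strata,
\[
b(q)=\Pi_q^\perp F(q),\qquad b(q')=\Pi_{q'}^\perp F(q'),\qquad|F(q)|\leq C\omega(\rho).
\]
In particular $|b(q)|\leq C\omega(d(q,S_{j-1}))$ for every $q\in S_j\setminus S_{j-1}$. Now let $t=|q-q'|$. If $t\geq\rho/2$, both points are within $3t$ of $S_{j-1}$, and so $|b(q)|+|b(q')|\leq C\omega(t)$. If $t<\rho/2$, we write
\[
b(q')-b(q)=\Pi_{q'}^\perp\bigl(F(q')-F(q)\bigr)+(\Pi_q-\Pi_{q'})F(q).
\]
By \eqref{E}, the bound on $\operatorname{Lip}w$ and \eqref{angles}, this has norm at most $C\omega(t)+Ct\,\omega(\rho)/\rho\leq C\omega(t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{virial}]
1. Let $p\in Z$. Near $p$ write $U=f\circ\psi$, where the graph of $f$ over a closed ball $B$ centered at $\psi(p)$ is subanalytic. After a linear change of the target coordinates we may assume $D\psi(p)=I$. Let $S\subset\R^{n+1}$ be the union of this graph, of $B\times\{0\}$, and of one further point. Take $X$ from Lemma \ref{tangent}, and let $w(x)\in\R^n$ consist of the first $n$ components of $X(x,0)$.

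Let $x$ be an interior point of $B$ with $t=f(x)>0$. Near $(x,0)$ the set $S$ coincides with $\R^n\times\{0\}$. Hence $X(x,0)=(w(x),0)$ and $e_{n+1}\perp T_{(x,0)}$, and \eqref{A1}, \eqref{A2} give
\[
X(x,t)=\bigl(w(x),\,t\ell(t)\bigr)+\mathrm O(\omega(t)).
\]
Near $(x,t)$ the set $S$ coincides with the graph of $f$, so $X(x,t)$ is orthogonal to $(-f_x(x),1)$. Therefore
\begin{equation}\label{euler}
w(x)\cdot f_x(x)=t\ell(t)+\mathrm O(\omega(t)).
\end{equation}

\noindent
2. Let $\phi$ be an even mollifier supported in the unit ball of $\R^n$, and let $w_s(x)=\int w(x+sz)\phi(z)\,dz$. With $x$ and $t$ as above, let $A'$ be the upper left $n\times n$ block of $A((x,0),t)$. By \eqref{A2}, on $B_t(x)$ the map $w$ differs by $\mathrm O(\omega(t))$ from the affine map $y\mapsto w(x)+A'(y-x)$. Mollification leaves affine maps unchanged, and the first derivatives of the kernel have $L^1$ norm $\mathrm O(1/t)$. So at $s=t$ we have
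\[
w_s(x)=w(x)+\mathrm O(\omega(t)),\qquad D_xw_s(x)=A'+\mathrm O(\omega(t)/t),\qquad\partial_sw_s(x)=\mathrm O(\omega(t)/t).
\]
It follows that the bounded $C^1$ field $\widetilde W(x)=w_{f(x)}(x)$ satisfies \eqref{euler} in place of $w$, and that $D\widetilde W=A'+\mathrm O(K+\eta\ell(f))$.

\smallskip\noindent
3. Put $W_p=(D\psi)^{-1}\,\widetilde W\circ\psi$, on the part of $\{U>0\}$ in a neighborhood of $p$ where $|D\psi-I|\leq\eta$. Increase $K$ so that $|\widetilde W|\leq K$. Since $\psi$ is $C^2$ and $0\leq A'\leq(\ell(U)+C)I$, we obtain
\[
W_p\cdot U_x\geq U\ell(U)-CU\bigl(K+\eta\ell(U)\bigr),\qquad DW_p\,\xi\cdot\xi\geq-C\bigl(K+\eta\ell(U)\bigr)|\xi|^2 .
\]
As $C$ does not depend on $\eta$, we can now fix $\eta$ so small that, for some constant $K_p$,
\begin{equation}\label{local}
DW_p\,\xi\cdot\xi+W_p\cdot U_x\geq\tfrac12U\ell(U)-K_pU\qquad\text{whenever }|\xi|^2\leq2U .
\end{equation}

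\noindent
4. Cover $Z$ by finitely many of these neighborhoods and combine the fields $W_p$ by a smooth partition of unity. The fields are bounded, so the derivatives of the partition contribute at most a constant times $|\xi|^2\leq2U$. Thus the resulting field $W$ satisfies \eqref{local} near $Z$, with a larger constant. On a small neighborhood $O$ of $Z$ the right hand side is at least $U$, because $\ell(U)\to+\infty$ as $U\to0^+$. For $\xi=\dot u$ the left hand side is the derivative in \eqref{vir}.
\end{proof}

\begin{remark}
Take $Z=\{p\}$, where $p$ is a tame critical point with $U(p)=0$, and take $O$ bounded. Along a solution in $O$ of energy $-h<0$, the bounded quantity $W(u)\cdot\dot u$ has derivative at least $h$. So every such solution leaves $O$ in finite time. If $p$ is not a local maximum of $U$, it is therefore Lyapunov unstable. For analytic $U$ the instability was proved in \cite{Y}, where the escape of all solutions of negative energy (total instability) is not asserted.
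\end{remark}

\subsection{The planar case}

In the plane a convex barrier replaces the virial inequality. We combine it with Birkhoff's curve shortening \cite{Bi}. Convex sets play a similar role in Bangert's work on escaping geodesics of complete surfaces \cite{Ba}.

\begin{proof}[Proof of Theorem \ref{plane}]
By Theorem \ref{split} we may assume that $\partial\Omega$ is connected. Fix a closed disc $D$, with center $x_0$, such that the concentric closed disc of twice the radius lies in $\Omega$. There is $c>0$ such that $\mathcal J\geq c$ for every closed curve in $\Omega\setminus\operatorname{int}D$ that touches $D$ and has nonzero winding number around $x_0$.

\smallskip\noindent
1. \emph{A short curve around $D$.} By Sard's theorem, which holds for $C^2$ functions in the plane, almost every $s>0$ is a regular value of $U$. For such $s$ let $\Omega_s=\Omega\cap\{U>s\}$ and let $l(s)$ be the Euclidean length of $\partial\Omega_s$. We have $\int_{\partial\Omega_s}|U_x|=-\int_{\Omega_s}\Delta U\leq C$. The Cauchy--Schwarz inequality and the coarea formula give
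\[
\int_0^\infty l(s)^2ds\leq C\int_0^\infty\!\!\int_{\partial\Omega_s}\frac1{|U_x|}\;ds\leq C|\Omega| .
\]
Hence there is a regular value $s<\min_DU$ with $\sqrt{2s}\,l(s)<c$. One of the Jordan curves that form $\partial\Omega_s$ surrounds $D$, and it has $\mathcal J<c$. The closed region $\Delta_0$ which it bounds lies in $\Omega$, because $\Omega$ is bounded and $\partial\Omega$ is connected.

\smallskip\noindent
2. \emph{The barrier.} Let $\Gamma$ minimize $\mathcal J$ among the closed curves in $\Delta_0\setminus\operatorname{int}D$ with nonzero winding number around $x_0$. It does not touch $D$, since $\mathcal J(\Gamma)<c$. It is simple, since a double point would split off a shorter competitor. Let $\Delta\subset\Delta_0$ be the closed region bounded by $\Gamma$, and let $G=\R^2\setminus\operatorname{int}\Delta$.

For $0<\eps<\min_{\Delta_0}U$ consider on $\R^2$ the metric $2(V_\eps+\eps)|dx|^2$, with $V_\eps$ as in \eqref{Veps}. It is constant outside $\Omega$, and it is the Jacobi metric on $\Omega\cap\{U\geq\eps\}$. Choose $\iota>0$ smaller than its injectivity radius and than the distance, in this metric, from $\Gamma$ to $D$.

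If two points of $G$ are at distance less than $\iota$, the shortest geodesic between them lies in $G$. Otherwise it would contain an arc with endpoints on $\Gamma$ and interior in $\operatorname{int}\Delta\setminus D$. This arc forms two closed curves with the two arcs of $\Gamma$, and one of them has nonzero winding number. That curve is strictly shorter than $\Gamma$, because short minimizing geodesics are unique. This is impossible.

\smallskip\noindent
3. \emph{Curve shortening.} Let $\overline\Omega\subset(-R,R)^2$ and $\gamma_y(\theta)=((2\theta-1)R,y)$ for $\theta\in[0,1]$, $|y|\leq R$. The Riemannian energies of these curves are at most $a^2$, with $a$ independent of $\eps$. Fix an even $k$ with $a\sqrt{2/k}<\iota$. Birkhoff's map $\mathcal B$ replaces a curve by the shortest geodesic on each interval $[\frac{2i}k,\frac{2i+2}k]$, and then on each interval $[\frac{2i-1}k,\frac{2i+1}k]$, contained in $[0,1]$. It is continuous, keeps the endpoints, and strictly decreases the energy of every curve that is not a geodesic. Since the iterates of a curve lie in a compact set of broken geodesics, a subsequence of them converges to a geodesic. By step 2, $\mathcal B$ maps curves in $G$ to curves in $G$.

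The curves $\gamma_{\pm R}$ are fixed by $\mathcal B$. So the map $(\theta,y)\mapsto\mathcal B^i\gamma_y(\theta)$ agrees with $\gamma_y(\theta)$ on the boundary of the rectangle of parameters, and it takes the value $x_0$ for some $y=y_i$. Consequently $\mathcal B^m\gamma_{y_i}$ meets $\Delta$ for all $m\leq i$. If $y$ is a limit point of the $y_i$, then $\mathcal B^m\gamma_y$ meets $\Delta$ for all $m$. We obtain a geodesic of length at most $a$ that meets $\Delta$ and has its endpoints outside $\Omega$.

A maximal subarc of this geodesic in $\Omega\cap\{U\geq\eps\}$ through a point of $\Delta$ gives a zero energy solution $u_\eps$ of \eqref{Newton}. It satisfies $u_\eps(0)\in\Delta$ and $\int|\dot u_\eps|^2dt\leq a$, and $U=\eps$ at its endpoints. Since $\Delta$ does not depend on $\eps$, Lemma \ref{limit} completes the proof.
\end{proof}

\section{Examples}\label{s:ex}

We begin with the optimality of the condition on the Hessian. At a critical point which is not isolated in $\partial\Omega$, a Hessian without negative eigenvalues is positive semidefinite and singular. Every such matrix can prevent the existence of a brake orbit.

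\begin{proposition}
Let $n\geq2$ and let $M$ be a singular positive semidefinite $n\times n$ matrix. There is a polynomial $U$, tending to $+\infty$ at infinity, with the following properties. The set $\Omega=\{U>0\}$ is connected, and $\partial\Omega$ has two components, both of positive diameter. Each of them contains exactly one critical point, with Hessian $M$. Every connecting orbit is a heteroclinic between these two points.
\end{proposition}
\begin{proof}
After a rotation we can write $x=(s,y)\in\R\times\R^{n-1}$ and $Mx\cdot x=M'y\cdot y$. Set
\[
U(s,y)=(1-s^2)^3(4-s^2)+\tfrac12M'y\cdot y+|y|^4 .
\]
The set $\{U\leq0\}$ consists of two topological balls, lying over $1\leq|s|\leq2$. The critical points on $\partial\Omega$ are $(\pm1,0)$, with Hessian $M$. A connecting orbit extends, by reflection at its finite ends, to a bounded solution on $\R$. Along it
\[
\frac{d^2}{dt^2}|y|^2=2|\dot y|^2+2M'y\cdot y+8|y|^4 .
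\]
A bounded convex function on $\R$ is constant, so $y\equiv0$. The orbit is therefore the segment $|s|<1$ of the axis.
\end{proof}

Hypothesis $\mathbf H_0$ cannot be dropped. For $U=|x|^2-1$ and $\Omega=\{|x|>1\}$ the function $|u|^2$ is strictly convex along solutions in $\Omega$, and so there is no connecting orbit.

\smallskip
Next we remove the symmetry and the hyperbolicity from \cite[Proposition 3.1]{FGN}.

\begin{proposition}
Let $U\in C^2(\R^n)$ tend to $-\infty$ at infinity, and let $E>-\max U$. If $U_{xx}$ has a negative eigenvalue at each critical point where $U=-E$, then \eqref{Newton} has a nonconstant periodic solution of energy $E$. In particular, for a Morse potential this holds whenever $-E$ is not the value of $U$ at a local minimum.
\end{proposition}
\begin{proof}
Apply Corollary \ref{cper} to a component of $\{U+E>0\}$.
\end{proof}

Finally, Theorem \ref{main} applies to nonnegative potentials with a connected set of zeros, all of which are degenerate critical points. Let $g\geq1$ be any analytic function, and consider
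\[
U=g(x)\,(1-|x|^2)^2\ \text{ with }\Omega=\{|x|<1\},\qquad\text{or}\qquad U=g(x)\bigl((x_1^2+x_2^2-1)^2+x_3^2\bigr)\ \text{ on }\R^3 .
\]
In the first case $\Omega$ is bounded, and in the second it is the complement of a circle, so $\mathbf H_0$ holds in both. Since $P=\partial\Omega$, alternative (a) cannot occur. Hence there is a nonconstant zero energy solution on $\R$ that is asymptotic to the sphere, respectively to the circle, as $t\to\pm\infty$.

\end{document}
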